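\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Drift-diffusion equation with fractional dissipation]
{A Short Proof of the Asymptotic Expansion for the Drift-Diffusion Equation with Fractional Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto and Sugiyama obtained third-order large-time expansions for the drift-diffusion equation with dissipation $(-\Delta)^{\theta/2}$, $0<\theta\le1$.
Their four theorems are proved here by one elementary argument, under the same hypotheses and in every $L^q$, $1\le q\le\infty$.
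The nonlinearity is written as the double divergence of an integrable tensor, and the loss of a derivative is avoided by integrating along the drift.
No energy estimate and no decay estimate for derivatives of the solution is used.
The argument also shows that the logarithmic term in the two-dimensional critical expansion is zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $0<\theta\le1$. We consider the Cauchy problem
\begin{equation}\label{DD}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{\theta/2}u=\nabla\cdot(u\nabla\psi),\quad -\Delta\psi=u, & t>0,\ x\in\R^n,\\
u(0,x)=u_0(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
for a charge density $u$ moving in its own electric field $\nabla\psi=Eu$, where $E=\nabla(-\Delta)^{-1}$.

For $1<\theta\le2$ the dissipation dominates the drift, and large-time expansions were found in \cite{OY,Y}.
For $\theta\le1$ the gradient of the fundamental solution is not integrable in space and time near $t=0$, so Duhamel's formula loses a derivative.
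Yamamoto and Sugiyama treated $\theta=1$ to second order in \cite{YS1}, and the whole range $0<\theta\le1$ to third order in \cite{YS}.
Later, Achleitner, J\"ungel and Yamamoto \cite{AJY} studied the leading term by the entropy method.
Ishige and Kawakami \cite{IK} expanded solutions of the forced fractional heat equation to any order, assuming weighted bounds on the force; for \eqref{DD} such bounds involve $\nabla u$.
We know of no proof of the theorems below other than the one in \cite{YS}, and our aim is to give a simpler one.

The standing hypotheses are those of \cite{YS}:
\begin{gather}
u_0\in L^1(\R^n,(1+|x|^2)dx)\cap L^\infty(\R^n),\label{H0}\\
\|u(t)\|_p\le C(1+t)^{-\frac n\theta(1-\frac1p)}\qquad(t>0,\ 1\le p\le\infty),\label{H1}\\
u\in C^\infty((0,\infty),H^\infty(\R^n)).\label{H2}
\end{gather}
The initial value need only be attained in the sense of distributions.
No sign or smallness condition is imposed.
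For the existence of such solutions, see \cite{LRZ,SYK}.

Let $G=G_\theta$ be the fundamental solution of $L=\partial_t+(-\Delta)^{\theta/2}$, of unit mass.
When $\theta=1$ it is the Poisson kernel $P$.
Put $M=\int u_0\,dy$, $m=\int(-y)u_0\,dy$ and
\[
\Phi(t)=MG(t)+m\cdot\nabla G(t)+\sum_{|\alpha|=2}\frac{\nabla^\alpha G(t)}{\alpha!}\int(-y)^\alpha u_0(y)\,dy .
\]
For a vector field $f=f(s,y)$ we abbreviate
\begin{align*}
\cC[f](t)&=\sum_{|\beta|=1}\nabla^\beta\nabla G(t)\cdot\int_0^\infty\!\!\int(-y)^\beta f(s,y)\,dy\,ds,\\
\cI[f](t)&=\int_0^{t/2}\nabla G(t-s)*f(s)\,ds+\int_{t/2}^tG(t-s)*\nabla\cdot f(s)\,ds,\\
\tilde\cI[f](t)&=\int_0^{t/2}\!\!\int\bigl(\nabla G(t-s,x-y)+(y\cdot\nabla)\nabla G(t,x)\bigr)\cdot f(s,y)\,dy\,ds\\
&\qquad+\int_{t/2}^tG(t-s)*\nabla\cdot f(s)\,ds .
\end{align*}
These are iterated integrals, and their convergence is part of what we prove.
The following statements are Theorems 1.1--1.4 of \cite{YS}.
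In each of them, \eqref{H0}--\eqref{H2} are assumed, $1\le q\le\infty$, and $t\to\infty$.

\begin{theorem}\label{th1}
If $n=3$ and $0<\theta<1$, or if $n\ge4$ and $0<\theta\le1$, then
\[
\bigl\|u(t)-\Phi(t)-\cC[uEu](t)\bigr\|_q=o\bigl(t^{-\frac n\theta(1-\frac1q)-\frac2\theta}\bigr).
\]
\end{theorem}

The other cases need correction terms. For $n=2$, set $J=\cI[GEG]$.

\begin{theorem}\label{th2}
If $n=2$ and $0<\theta<1$, then
\[
\bigl\|u(t)-\Phi(t)-M^2J(t)-\cC[uEu-M^2GEG](t)\bigr\|_q=o\bigl(t^{-\frac2\theta(1-\frac1q)-\frac2\theta}\bigr).
\]
\end{theorem}

For $n=3$ and $\theta=1$, set
\[
\tilde J=\tilde\cI[PEP],\qquad
\tilde K(t)=\tfrac13\Delta P(t)\log(1+\tfrac t2)\int(-y)\cdot(PEP)(1,y)\,dy .
\]

\begin{theorem}\label{th3}
If $n=3$ and $\theta=1$, then, with $f(s)=(uEu)(s)-M^2(PEP)(1+s)$,
\[
\bigl\|u(t)-\Phi(t)-M^2\tilde K(t)-M^2\tilde J(t)-\cC[f](t)\bigr\|_q=o\bigl(t^{-3(1-\frac1q)-2}\bigr).
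\]
\end{theorem}

For $n=2$ and $\theta=1$, set $V=m\cdot\nabla P+M^2J$ and
\begin{align*}
J_2&=M\,\cI\bigl[PE(m\cdot\nabla P)+(m\cdot\nabla P)EP\bigr]+M^3\,\tilde\cI[PEJ+JEP],\\
K(t)&=\tfrac12\Delta P(t)\log(1+\tfrac t2)\int(-y)\cdot(PEJ+JEP)(1,y)\,dy .
\end{align*}

\begin{theorem}\label{th4}
If $n=2$ and $\theta=1$, then, with
\[
f(s)=(uEu-M^2PEP)(s)-M(PEV+VEP)(1+s),
\]
we have
\[
\bigl\|u(t)-\Phi(t)-M^2J(t)-M^3K(t)-J_2(t)-\cC[f](t)\bigr\|_q=o\bigl(t^{-2(1-\frac1q)-2}\bigr).
\]
\end{theorem}

In fact $K\equiv0$ (Proposition \ref{K}), so this last expansion contains no logarithm.

The proof in \cite{YS} rests on two energy estimates, one for the fractional derivatives of $u$ and one for $xu$.
They use the Kato--Ponce, Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev inequalities and the positivity lemma for $(-\Delta)^{\theta/2}$.
The derivatives and the electric fields of the successive remainders are then estimated one after another.
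We replace all of this by two observations.

First, $uEu=\nabla\cdot T(u,u)$ for an explicit tensor $T(u,u)$ whose $L^1$ norm is controlled by \eqref{H1} alone.
Thus two derivatives fall on the kernel, and no decay rate for a moment of $u$ is needed.
The tensor is the stress of Irving--Kirkwood \cite{IrK} and Noll \cite{N}.
It is a form of the symmetrization that is familiar for the Keller--Segel system \cite{SS}.

Second, the commutator of $Eu\cdot\nabla$ with convolution by $G(\tau)$ has size $\tau^{-1/2}$, because $Eu$ is H\"older continuous.
Up to this integrable error, the troublesome part of the Duhamel integral solves a transport equation.
The commutator is of DiPerna--Lions type \cite{DL}, and following the flow of a supercritical drift is a known device in the linear theory \cite{KK,CMP}.

What we add is the combination of these ideas into one stability estimate, Proposition \ref{stab}.
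We apply it once for Theorem \ref{th1}, twice for Theorems \ref{th2} and \ref{th3}, and three times for Theorem \ref{th4}.
The splitting at time $t/2$ and the Taylor expansion of the kernel are standard (see \cite{FM,IK}), and the correction terms are those of \cite{YS}.
Apart from textbook analysis, we quote only the kernel bounds \eqref{ker}.

\medskip\noindent{\bf Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $\av f=\int_{\R^n}f\,dy$, $\omega=|S^{n-1}|$, and
\[
\kappa=\frac{n-2}\theta,\qquad \|f\|_{(t)}=\|f\|_1+t^{n/\theta}\|f\|_\infty .
\]
The norms $\|\cdot\|_{(s)}$ and $\|\cdot\|_{(t)}$ are uniformly equivalent for $t/2\le s\le t$, and $\|f*g\|_{(t)}\le\|f\|_{(t)}\|g\|_1$.
We write $f=O_*(t^{-a})$ if $\|f(t)\|_{(t)}=O(t^{-a})$ as $t\to\infty$, and define $o_*$ likewise.
Since $\|f\|_q\le t^{-\frac n\theta(1-\frac1q)}\|f\|_{(t)}$, it suffices to show that each remainder above is $o_*(t^{-2/\theta})$.
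For a matrix field $F$, we put $(\nabla\cdot F)_j=\sum_i\partial_iF_{ij}$ and $\nabla^2:F=\sum_{i,j}\partial_i\partial_jF_{ij}$.
Indices are contracted in $\nabla G*f$ and $\nabla^2G*F$.

\section{Preliminaries}

The kernel is radial, $G(t,x)=t^{-n/\theta}G(1,t^{-1/\theta}x)$, and
\begin{equation}\label{ker}
G(1,x)\ge C^{-1}(1+|x|)^{-n-\theta},\qquad
|\nabla^kG(1,x)|\le C_k(1+|x|)^{-n-\theta-k}\quad(k\ge0);
\end{equation}
see \cite{BG} and \cite[Section 2]{IK}.
By scaling,
\begin{equation}\label{grad}
|x|^{1-\theta/2}|\nabla G(t,x)|\le Ct^{-1/2}G(t,x),
\end{equation}
and also $\|\nabla^kG(t)\|_{(t)}\le C_kt^{-k/\theta}$ and $\|\partial_t\nabla^2G(t)\|_{(t)}\le Ct^{-1-2/\theta}$.
The mean value theorem therefore gives, for $0\le s\le t/2$,
\begin{equation}\label{mv}
\|\nabla^2G(t-s,\cdot-y)-\nabla^2G(t)\|_{(t)}\le Ct^{-2/\theta}\min\{1,\,s/t+t^{-1/\theta}|y|\}.
\end{equation}
Taylor's formula reads
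\[
G(t)*u_0-\Phi(t)=\int\!\!\int_0^1(1-\lambda)\bigl(\nabla^2G(t,\cdot-\lambda y)-\nabla^2G(t)\bigr):(y\otimes y)\,u_0(y)\,d\lambda\,dy .
\]
So \eqref{H0}, \eqref{mv} and dominated convergence yield
\begin{equation}\label{lin}
G(t)*u_0=\Phi(t)+o_*(t^{-2/\theta}).
\end{equation}

The operator $E$ is convolution with $e(x)=-x/(\omega|x|^n)$.

\begin{lemma}\label{pot}
Let $f\in L^1\cap L^\infty$, $t>0$ and $0\le\gamma<n$.
Then $\||x|^{-\gamma}*|f|\|_\infty\le Ct^{-\gamma/\theta}\|f\|_{(t)}$. Moreover,
\[
\|Ef\|_\infty\le Ct^{\frac{1-n}\theta}\|f\|_{(t)},\qquad
|Ef(x)-Ef(y)|\le Ct^{\frac12-\frac n\theta}\|f\|_{(t)}|x-y|^{1-\theta/2}.
\]
\end{lemma}

\begin{proof}
For the first bound, split the kernel at $|x|=t^{1/\theta}$.
The second is the case $\gamma=n-1$.
The third follows from the case $\gamma=n-\theta/2$ and
\[
|e(x)-e(y)|\le C|x-y|^{1-\theta/2}\bigl(|x|^{\theta/2-n}+|y|^{\theta/2-n}\bigr).
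\]
This inequality comes from the mean value theorem if $2|x-y|\le\min\{|x|,|y|\}$, and from the triangle inequality otherwise.
\end{proof}

For $f,g\in L^1\cap L^\infty$ define
\[
T(f,g)(x)=\frac1{2\omega}\int_0^1\!\!\int\frac{z\otimes z}{|z|^n}\,f(x+(1-\lambda)z)\,g(x-\lambda z)\,dz\,d\lambda .
\]
This is bilinear and symmetric in $f$ and $g$.
For bounded $\varphi$, a change of variables gives
\begin{equation}\label{weak}
\av{\varphi\,T(f,g)}=\frac1{2\omega}\iint\!\!\int_0^1\varphi\bigl(z+\lambda(y-z)\bigr)\frac{(y-z)\otimes(y-z)}{|y-z|^n}f(y)g(z)\,d\lambda\,dy\,dz .
\end{equation}

\begin{lemma}\label{stress}
For every $t>0$ we have $\|T(f,g)\|_1\le Ct^{-\kappa}\|f\|_{(t)}\|g\|_1$.
In the sense of distributions,
\[
fEg+gEf=2\,\nabla\cdot T(f,g).
\]
\end{lemma}

\begin{proof}
The same change of variables gives $\|T(f,g)\|_1\le C\iint|y-z|^{2-n}|f(y)g(z)|\,dy\,dz$.
Now apply Lemma \ref{pot} with $\gamma=n-2$.
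Since $e$ is odd, for a test function $\varphi$ we have
\[
\av{\varphi\,(fEg+gEf)}=\iint\bigl(\varphi(y)-\varphi(z)\bigr)e(y-z)f(y)g(z)\,dy\,dz .
\]
Insert $\varphi(y)-\varphi(z)=\int_0^1(y-z)\cdot\nabla\varphi(z+\lambda(y-z))\,d\lambda$.
By \eqref{weak}, the result is $-2\av{T(f,g)\nabla\varphi}$.
\end{proof}

From now on $b=Eu$.
Hypothesis \eqref{H1} gives $\|u(s)\|_{(1+s)}\le C$, and hence
\begin{equation}\label{bb}
\|b(s)\|_\infty\le C(1+s)^{\frac{1-n}\theta},\qquad \|T(u,u)(s)\|_1\le C(1+s)^{-\kappa}.
\end{equation}
By \eqref{H2}, Lemma \ref{pot} and Plancherel's theorem, $b\in C((0,\infty),L^\infty)$ and $\nabla b\in C((0,\infty),H^\infty)$.
This qualitative smoothness justifies the calculus below.

For a matrix field $F=F(s,y)$, set
\begin{align*}
D_1F(t)&=\int_{t/2}^tG(t-s)*\nabla^2:F(s)\,ds,\\
DF(t)&=\int_0^{t/2}\nabla^2G(t-s)*F(s)\,ds+D_1F(t),\\
\tilde DF(t)&=\int_0^{t/2}\bigl(\nabla^2G(t-s)*F(s)-\nabla^2G(t):\av{F(s)}\bigr)\,ds+D_1F(t).
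\end{align*}
All fields that occur satisfy $\nabla^2:F\in C((0,\infty),H^\infty)$, so $D_1F$ is defined.

By Lemma \ref{stress}, the equation reads $Lu=\nabla^2:T(u,u)$.
The derivative of $s\mapsto G(t-s)*u(s)$ is therefore $\nabla^2G(t-s)*T(u,u)(s)$, which is bounded in $L^1\cap L^\infty$ for $0<s\le t/2$.
So $G(t-s)*u(s)$ converges in $L^1\cap L^\infty$ as $s\to0$.
Its limit is $G(t)*u_0$, by the initial condition and \eqref{H1}.
This proves Duhamel's formula in the form
\begin{equation}\label{MS}
u(t)=G(t)*u_0+DT(u,u)(t).
\end{equation}

Next we describe the self-similar functions that enter the expansions.
Let $\rho(x)=(1+|x|)^{\theta/2}$.
A \emph{profile of order $a$} is a scalar, vector or matrix function
\[
f(t,x)=t^{-a-n/\theta}\phi(t^{-1/\theta}x),\qquad\text{where }\rho\nabla^k\phi\in L^1\text{ for all }k\ge0 .
\]
We denote the class of such functions by $\cP_a$.
All derivatives of $\phi$ are bounded, since $\|\phi\|_\infty\le\|\partial_1\cdots\partial_n\phi\|_1$.
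So every $f\in\cP_a$ is $O_*(t^{-a})$, and $\nabla f\in\cP_{a+1/\theta}$.
By \eqref{ker}, $G\in\cP_0$.

\begin{lemma}\label{prof}
If $f\in\cP_a$ and $g\in\cP_c$, then $T(f,g)\in\cP_{a+c+\kappa}$.
If $A\in\cP_0$, then $DA\in\cP_{2/\theta-1}$ and $LDA=\nabla^2:A$.
\end{lemma}

\begin{proof}
The orders follow by scaling, so we work at $t=1$.
On the segment from $y$ to $z$ we have $\rho\le\rho(y)+\rho(z)$.
As in Lemma \ref{stress}, this gives
\[
\|\rho T(f,g)\|_1\le C\bigl(\|\rho f\|_1\|g\|_{(1)}+\|f\|_{(1)}\|\rho g\|_1\bigr).
\]
Derivatives are handled by the rule $\partial_jT(f,g)=T(\partial_jf,g)+T(f,\partial_jg)$.

For $DA(1)$, use $\|\rho(f*g)\|_1\le\|\rho f\|_1\|\rho g\|_1$ and put all derivatives on the factor whose time argument is at least $1/2$.
The other factor is harmless, because $\|\rho A(s)\|_1$ and $\|\rho G(s)\|_1$ are bounded for $0<s\le1$.
Finally, the semigroup property gives
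\[
DA(t)=G(t-t_0)*DA(t_0)+\int_{t_0}^tG(t-s)*\nabla^2:A(s)\,ds\qquad(0<t_0<t).
\]
Hence $DA\in C^1((0,\infty),H^\infty)$ and $LDA=\nabla^2:A$.
\end{proof}

The next lemma takes the place of the energy method.

\begin{lemma}\label{tr}
{\rm(i)} Let $0<s_1<s_2$ and $1\le q\le\infty$.
If $g\in C^1([s_1,s_2]\times\R^n)$ solves $\partial_sg-b\cdot\nabla g=f$, then
\[
\|g(s_2)\|_q\le C\|g(s_1)\|_q+C\int_{s_1}^{s_2}\|f(s)\|_q\,ds,
\]
with $C$ independent of $s_1$ and $s_2$.

{\rm(ii)} For $w\in H^\infty$ and $s,\tau>0$, we have pointwise
\[
\bigl|G(\tau)*\nabla\cdot(wb(s))-b(s)\cdot\nabla(G(\tau)*w)\bigr|\le C(1+s)^{\frac12-\frac n\theta}\,\tau^{-\frac12}\,G(\tau)*|w| .
\]
\end{lemma}

\begin{proof}
(i) Let $X(s,x)$ solve $\partial_sX=-b(s,X)$ with $X(s_2,x)=x$. Then
\[
g(s_2,x)=g(s_1,X(s_1,x))+\int_{s_1}^{s_2}f(s,X(s,x))\,ds .
\]
Since $\nabla\cdot b=-u$, Liouville's formula shows that the diffeomorphisms $X(s,\cdot)$ satisfy
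\[
|\log\det\nabla X|\le\int_0^\infty\|u(s)\|_\infty\,ds<\infty .
\]
Take $L^q$ norms and change variables.

(ii) The difference equals $\int\nabla G(\tau,x-y)\cdot(b(s,y)-b(s,x))\,w(y)\,dy$.
Apply Lemma \ref{pot} with $t=1+s$, and then \eqref{grad}.
\end{proof}

Let $\cR_c$ be the space of matrix fields $F$ such that, as $t\to\infty$,
\[
\|F(t)\|_1=O(t^{-c})\qquad\text{and}\qquad D_1F=O_*(t^{1-c-2/\theta}).
\]
These spaces decrease as $c$ increases, and $\cP_c\subset\cR_c$.
Young's inequality on $(0,t/2)$ shows that
\begin{equation}\label{rough}
DF=O_*(t^{1-c-2/\theta})\quad\text{if }F\in\cR_c,\ c<1\text{ and }\sup_{s>0}\|F(s)\|_1<\infty .
\end{equation}
We can now prove the main estimate.

\begin{proposition}\label{stab}
Let $a\ge0$, and let $U\in C^1((0,\infty),H^\infty)$ be a finite sum of profiles of nonnegative order.
Suppose that $R=\nabla^2:T(U,U)-LU$ is a finite sum of profiles of order at least $a+1$.
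If $u-U=O_*(t^{-a})$, then
\[
T(u,u)-T(U,U)\in\cR_{\kappa+a}.
\]
\end{proposition}

\begin{proof}
Put $w=u-U$ and $F=T(u,u)-T(U,U)=T(w,u+U)$.
Lemma \ref{stress} gives $\|F(t)\|_1=O(t^{-\kappa-a})$, as well as
\[
Lw=\nabla^2:F+R,\qquad \nabla^2:F=\nabla\cdot(wb)+\nabla U\cdot Ew-Uw .
\]
Fix a large $t$. For $t/2\le s\le t$, define
\begin{align*}
g(s)&=\int_{t/2}^sG(t-\sigma)*\nabla^2:F(\sigma)\,d\sigma,\\
v(s)&=G(t/2)*w(t/2)+\int_{t/2}^sG(t-\sigma)*R(\sigma)\,d\sigma .
\end{align*}
Then $g(t/2)=0$ and $g(t)=D_1F(t)$.
The equation for $w$ gives $G(t-s)*w(s)=g(s)+v(s)$. Consequently
\begin{equation}\label{key}
\partial_sg-b\cdot\nabla g=r+b\cdot\nabla v+G(t-s)*(\nabla U\cdot Ew-Uw),
\end{equation}
where $r=G(t-s)*\nabla\cdot(wb)-b\cdot\nabla(G(t-s)*w)$.

No term on the right of \eqref{key} requires a derivative of $w$.
Indeed, Lemma \ref{tr}(ii) gives
\[
\|r(s)\|_{(t)}\le Ct^{\frac12-\frac n\theta-a}(t-s)^{-\frac12}.
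\]
Putting the gradient on $G(t/2)$ and on $R$, we get $\|\nabla v(s)\|_{(t)}\le Ct^{-a-1/\theta}$.
So, by \eqref{bb},
\[
\|b\cdot\nabla v\|_{(t)}\le Ct^{-\frac n\theta-a}.
\]
By Lemma \ref{pot}, the last term of \eqref{key} has norm at most
\[
\|\nabla U\|_{(t)}\|Ew\|_\infty+\|U\|_{(t)}\|w\|_\infty\le Ct^{-\frac n\theta-a}.
\]
Lemma \ref{tr}(i), with $q=1$ and $q=\infty$, now yields $\|g(t)\|_{(t)}\le Ct^{1-n/\theta-a}$.
This is the required bound, since $n/\theta=\kappa+2/\theta$.
\end{proof}

An approximation of $T(u,u)$ with integrable error gives an expansion of $u$.

\begin{proposition}\label{exp}
Let $A\in\cP_0$ and $B\in\cP_1$, and suppose that $T(u,u)-A-B\in\cR_c$ for some $c>1$. Then
\begin{equation}\label{master}
\begin{split}
u={}&\Phi+DA+\tilde DB+\log(1+\tfrac t2)\,\nabla^2G:\av{B(1)}\\
&+\nabla^2G:\int_0^\infty\av{T(u,u)(s)-A(s)-B(1+s)}\,ds+o_*(t^{-2/\theta}).
\end{split}
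\end{equation}
The time integrals here converge absolutely.
\end{proposition}

\begin{proof}
Put $F=T(u,u)-A-B$ and $\mu(s,y)=\min\{1,s+|y|\}$.
For $0<s\le1$ we have $\mu(s,s^{1/\theta}z)\le s^{\theta/2}\rho(z)$, so
\[
\int\mu(s,y)|B(s,y)|\,dy\le s^{\theta/2-1}\|\rho B(1)\|_1 .
\]
By \eqref{mv}, $\tilde DB(t)$ is therefore well defined in $L^1\cap L^\infty$.
The field $B+F=T(u,u)-A$ is bounded in $L^1$, and $c>1$.
It follows that $\mu|F|$ is integrable over $(0,\infty)\times\R^n$.
Again by \eqref{mv},
\[
t^{2/\theta}\|(\tilde DF-D_1F)(t)\|_{(t)}\le C\int_0^\infty\!\!\int\min\{1,\,s/t+t^{-1/\theta}|y|\}\,|F(s,y)|\,dy\,ds .
\]
For $t\ge1$ the integrand is dominated by $\mu|F|$, so the right side tends to zero.
Also $D_1F=o_*(t^{-2/\theta})$, because $c>1$.
Thus $\tilde DF=o_*(t^{-2/\theta})$, and \eqref{lin} and \eqref{MS} give
\[
u=\Phi+DA+\tilde DB+\nabla^2G:\int_0^{t/2}\av{T(u,u)(s)-A(s)}\,ds+o_*(t^{-2/\theta}).
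\]
Subtract and add $\av{B(1+s)}=\av{B(1)}/(1+s)$ in the integral.
The added term produces the logarithm.
The remaining integrand is bounded and equals $\av{F(s)}+\av{B(1)}/(s(1+s))$, so it is integrable on $(0,\infty)$.
\end{proof}

\section{Proof of main results}

We first translate \eqref{master} into the notation of the theorems.
Suppose that $f=\nabla\cdot F$, with $F(s)\in L^1$ and $|y|f(s)\in L^1$.
The last condition is checked for all our fields in Proposition \ref{mom}.
Test against $y_i\chi(y/\ell)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and let $\ell\to\infty$.
This gives $\av{-y_if_j}=\av{F_{ij}}$. Hence
\begin{equation}\label{dict}
\cI[f]=DF,\qquad\tilde\cI[f]=\tilde DF,\qquad\cC[f]=\nabla^2G:\int_0^\infty\av{F(s)}\,ds .
\end{equation}
If $g$ and $h$ are radial, then by \eqref{weak} the matrix $\av{T(g,h)}$ commutes with every orthogonal matrix.
So it is a multiple of the identity, and
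\begin{equation}\label{rad}
\nabla^2G:\av{T(g,h)}=\frac1{2n}\Delta G\int(-y)\cdot(gEh+hEg)\,dy .
\end{equation}

\subsection{Proof of Theorem \ref{th1}}
For all $n$ and $\theta$, Proposition \ref{stab} with $U=0$ and $a=0$ gives
\begin{equation}\label{s1}
T(u,u)\in\cR_\kappa .
\end{equation}
In Theorem \ref{th1} we have $\kappa>1$.
So Proposition \ref{exp} applies with $A=B=0$, and \eqref{dict} finishes the proof.\qed

\subsection{Proof of Theorem \ref{th2}}
For the moment, let $n$ and $\theta$ remain arbitrary.
By \eqref{s1} and \eqref{rough} with $c=0$, we have $DT(u,u)=O_*(t^{1-2/\theta})$.
Since $\theta\le1$, \eqref{lin} and \eqref{MS} imply $u-MG=O_*(t^{-1/\theta})$.
For $U=MG$, the residual $R=M^2\nabla^2:T(G,G)$ has order $n/\theta\ge1/\theta+1$.
Proposition \ref{stab} with $a=1/\theta$ gives
\begin{equation}\label{s2}
T(u,u)-M^2T(G,G)\in\cR_{(n-1)/\theta}.
\end{equation}
Now let $n=2$ and $\theta<1$. Then $(n-1)/\theta>1$ and $T(G,G)\in\cP_0$.
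Apply Proposition \ref{exp} with $A=M^2T(G,G)$ and $B=0$.
By \eqref{dict}, $DA=M^2J$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{th3}}
Here $(n-1)/\theta=2$ and $T(P,P)\in\cP_1$.
By \eqref{s2}, Proposition \ref{exp} applies with $A=0$ and $B=M^2T(P,P)$.
By \eqref{dict} and \eqref{rad}, $\tilde DB=M^2\tilde J$ and the logarithmic term is $M^2\tilde K$.\qed

\subsection{Proof of Theorem \ref{th4}}
Let $A=M^2T(P,P)\in\cP_0$.
By Lemma \ref{prof}, $J=DT(P,P)$ and $V$ belong to $\cP_1$.
By \eqref{s2}, $T(u,u)-A\in\cR_1\subset\cR_{1/2}$.
So for $U=MP+V$, \eqref{lin}, \eqref{MS} and \eqref{rough} give
\[
u-U=\bigl(P*u_0-MP-m\cdot\nabla P\bigr)+D\bigl(T(u,u)-A\bigr)=O_*(t^{-3/2}).
\]
Put $B=2MT(P,V)\in\cP_1$. Then
\[
T(U,U)=A+B+T(V,V),\qquad T(V,V)\in\cP_2,\qquad LU=\nabla^2:A .
\]
The residual $R=\nabla^2:(B+T(V,V))$ thus lies in $\cP_3+\cP_4$.
Proposition \ref{stab} with $a=3/2$ shows that $T(u,u)-A-B\in\cR_{3/2}$.
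Hence \eqref{master} holds, with $DA=M^2J$.

It remains to identify the terms that come from
\[
B=2MT(P,m\cdot\nabla P)+2M^3T(P,J).
\]
Since $P$ is even and $m\cdot\nabla P$ is odd, \eqref{weak} gives $\av{T(P,m\cdot\nabla P)}=0$.
So $D$ and $\tilde D$ agree on this field, and $\tilde DB=J_2$ by \eqref{dict}.
Since $J$ is radial, \eqref{rad} shows that the logarithmic term is $M^3K$.\qed

\subsection{Properties of the correction terms}
We still have to check that the first moments in the theorems exist as Lebesgue integrals.
No rate in time is needed, and the argument is independent of the four proofs above.

\begin{proposition}\label{mom}
At each positive time, $|y|fEg\in L^1$ whenever $f\in\{u,G,\partial_jG\}$ and $g\in L^1\cap L^\infty$.
For $n=2$, also $|y|JEG\in L^1$.
\end{proposition}

\begin{proof}
For $n=2$, Gauss's theorem bounds $|y||EG|$ by $1/\omega$. This proves the last claim.

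Choose $p$ with $\frac n{n-1+\theta}<p<\frac n{n-1}$, so that $1<p<2$ and $p'>n$.
Then $e\in L^1+L^{p'}$, and hence $Eg\in L^{p'}$.
It suffices to show that $|y|f\in L^p$.
For $G$ and $\partial_jG$ this follows from \eqref{ker}.
Note also that $\||y|G(\tau)\|_p=C\tau^{(1-n/p')/\theta}$, and that $|y|u_0\in L^p$ by \eqref{H0}.

To treat $u$, fix $t_0>0$ and let $\eta(x)=\ell\sin(x_j/\ell)$.
The constants below may depend on $t_0$, but not on $\ell$.
From $|\eta(x)|\le|\eta(y)|+|x-y|$ we get
\[
\bigl\|\eta\,(G(\tau)*|w|)\bigr\|_p\le\|\eta w\|_p+C\|w\|_1\qquad(0<\tau\le t_0).
\]
For $t\le t_0$, the function $h(s)=G(t-s)*u(s)$ satisfies
\[
(\partial_s-b\cdot\nabla)(\eta h)=\eta r-h\,b\cdot\nabla\eta,
\]
where $|r|\le C(t-s)^{-1/2}G(t-s)*|u(s)|$ by Lemma \ref{tr}(ii).
Recall that $h(s)\to G(t)*u_0$ in $L^p$ as $s\to0$.
So Lemma \ref{tr}(i) gives
\[
\|\eta u(t)\|_p\le C+C\int_0^t(t-s)^{-1/2}\|\eta u(s)\|_p\,ds .
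\]
The left side is bounded on $(0,t_0]$, because $\eta$ is bounded.
Multiply by $e^{-\lambda t}$ with $\lambda$ large, take the supremum, and absorb the integral.
We obtain $\|\eta u(t)\|_p\le C$.
Fatou's lemma, as $\ell\to\infty$, gives $x_ju(t)\in L^p$.
\end{proof}

Finally, \eqref{weak} evaluates both logarithmic terms.
For $n=2$ the computation is the classical virial identity.

\begin{proposition}\label{K}
We have $K\equiv0$ and $\tilde K(t)=\frac1{24\pi^2}\log(1+\frac t2)\,\Delta P(t)$.
\end{proposition}

\begin{proof}
For the pairs in question, taking the trace in \eqref{weak} with $\varphi=1$ gives
\[
\int(-y)\cdot(fEg+gEf)\,dy=\frac1\omega\iint|y-z|^{2-n}f(y)g(z)\,dy\,dz .
\]
For $n=2$ the right side is $\av f\av g/(2\pi)$.
Moreover $\av J=0$, because $J=DT(P,P)$ is an integral of second derivatives.
Thus $K\equiv0$.
For $n=3$ we have $P(t,y)=\pi^{-2}t(t^2+|y|^2)^{-2}$, and the semigroup property gives
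\[
\int(-y)\cdot(PEP)(1,y)\,dy=\frac1{8\pi}\int\frac{P(2,y)}{|y|}\,dy=\frac1{8\pi^2}.\qedhere
\]
\end{proof}

\end{document}
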